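# Convolution quadrature for the Dirichlet-to-Neumann map is pollution-free exactly for convex obstacles

Claude

*Autonomous unpublished manuscript*

**Abstract.** The discretization of sound soft scattering by Runge–Kutta convolution quadrature is studied for data of high frequency. For Lipschitz obstacles in two and three dimensions, a fixed number of time steps per period is shown to give the Neumann trace to any prescribed relative accuracy if and only if the obstacle is convex. On a convex obstacle, smooth or not, the Radau IIA method of order $p$ has relative error $O((\omega k)^\alpha)$ for every $\alpha<p/2$, where $\omega$ is the frequency and $k$ the step size. The threshold $p/2$ is sharp, and in three dimensions the bound is uniform in the final time. Every other obstacle requires $k\lesssim\omega^{-1-1/p}$. The proof rests on a new estimate outside of sectors: on vertical lines, the derivative of the Dirichlet-to-Neumann map with respect to the Laplace parameter $s$ is of size at most $|s|^{1/2}$, up to logarithms, for convex obstacles, and of size $|s|$ for all others.

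## 1 Introduction

Time domain boundary integral equations, whose analysis goes back to [BH86], reduce a scattering problem to the surface of the obstacle. They are commonly discretized in time by convolution quadrature (CQ) [Lub94], and for high order by its Runge–Kutta version [LO93]. The convergence rates for fixed smooth data are well understood [BLM11, MR21].

In a computation, however, the step size $k$ has to be matched to the highest frequency $\omega$ in the data. Time stepping schemes of fixed order disperse or damp waves, and these errors build up along a ray. One therefore expects that the number of steps per period must grow with $\omega$. This is the temporal counterpart of the pollution effect for finite elements [BS97]. The estimates of [BLM11, MR21] are consistent with this expectation. For a method of order $p$ they use more than $p+2$ time derivatives of the data, so they guarantee accuracy only if $\omega k\to0$.

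Banjai [Ban14] asked how the correct step size for the exterior Dirichlet-to-Neumann map depends on $\omega$ and on the shape of the obstacle. For the half-space and the sphere he found better bounds than the general theory provides, and he conjectured that his bound for $\mathrm{DtN}(s)+s$ extends to smooth convex obstacles. Melenk and Rieder [MR21] proved a bound of this type for $s$ in a sector, on smooth domains and on polygons, and used it to explain a superconvergence effect. Sectorial bounds do not distinguish convex from nonconvex obstacles, and they do not settle the question about $\omega$. Close to the imaginary axis, much is known about the size of the Dirichlet-to-Neumann map and of related operators, see [BSW16, CS26]. What matters for CQ is the modulus of continuity in $s$, because the method essentially replaces $s$ by a perturbed value.

In this paper we answer the question about $\omega$ for all Lipschitz obstacles in two and three dimensions. Pollution is absent if the obstacle is convex and present otherwise. Equivalently, an error of size $k^\alpha$ costs only $\alpha$ additional time derivatives precisely on convex obstacles. Arbitrary edges and vertices are allowed, and they account for most of the work.

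The proof combines several known tools. Complex scaling around convex bodies appears in [SZ95, LS01], and scaling along the gradient of a convex function in [DZ19]. We apply it with Lieberman's regularized distance [Lie85]. Our weighted energy estimate is modelled on square function estimates for harmonic functions [Dah80]. Near edges we use a multiplier identity of Morawetz type [Mor62, ML68].

Our results concern the Neumann trace. We make no claim for the field at a distance from the obstacle when the potentials are also evaluated by CQ.

## 2 Model Problem and Notation

Let $\Omega^-\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded Lipschitz domain with boundary $\Gamma$ and exterior $\Omega^+:=\mathbb R^d\setminus\overline{\Omega^-}$. The normal $n$ points into $\Omega^+$. We consider
$$\ddot u=\Delta u\ \text{ in }\Omega^+,\qquad u|_\Gamma=g,\qquad u(t)=0\ \text{ for }t\le0,$$
and seek $\lambda:=\partial_nu$. We take $g\in C_c^\infty((0,\infty);H^{1/2}(\Gamma))$. The error estimates extend to other data by density.

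We write $\|\cdot\|_{\mathcal O}$ for the norm of $L^2(\mathcal O)$, $\|\cdot\|$ for the operator norm on $L^2(\Gamma)$, and $\gamma$ for the trace. The pairing $\langle\cdot,\cdot\rangle$ on $\Gamma$ and the dot product on $\mathbb C^d$ are bilinear. Constants hidden in $\lesssim$ and $\sim$ are independent of $s$, $k$ and the data, unless stated otherwise. For $r\ge0$ and $\sigma>0$ we set, with $\hat g$ the Laplace transform,
$$\|g\|_{r,\sigma}^2:=\frac1{2\pi}\int_{\mathbb R}|\sigma+i\omega|^{2r}\|\hat g(\sigma+i\omega)\|_\Gamma^2\,d\omega .$$
For integer $r$ this equals $\int e^{-2\sigma t}\|\partial_t^rg\|_\Gamma^2\,dt$.

### 2.1 The Dirichlet-to-Neumann Map and Convolution Quadrature

Let $s=\sigma+i\omega$ lie in $\mathbb C_+:=\{\operatorname{Re}s>0\}$. For $g\in H^{1/2}(\Gamma)$, let $U(s)g\in H^1(\Omega^+)$ solve $-\Delta u+s^2u=0$ with $\gamma u=g$, and put $\mathrm{DtN}(s)g:=\partial_nU(s)g$. In terms of the single and double layer operators, $\mathrm{DtN}(s)=V(s)^{-1}(K(s)-\frac12)$. This operator is unbounded on $L^2(\Gamma)$, but its derivative $\mathrm{DtN}'(s)$ is bounded (Lemma 4.1).

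We use an $m$-stage Runge–Kutta method with tableau $A,b,c$ and stability function $R(z)=1+zb^T(I-zA)^{-1}\mathbf 1$.

**Assumption 2.1.**

1. $A$ is invertible. For $\operatorname{Re}z\le0$, $z\neq0$, the matrix $I-zA$ is invertible and $|R(z)|<1$.
2. The method is stiffly accurate: $b^T=e_m^TA$.
3. $R(z)-e^z$ vanishes at $0$ to the exact order $p+1$, and the stage order $q$ satisfies $1\le q\le p$.

This covers Radau IIA ($p=2m-1$, $q=m$) and Lobatto IIIC ($p=2m-2$, $q=m-1$). In both cases $q\ge p/2$.

Put $\boldsymbol\Delta(\zeta):=A^{-1}(I-\zeta\mathbf 1e_m^T)$ and expand $\mathrm{DtN}(\boldsymbol\Delta(\zeta)/k)=\sum_jW_j\zeta^j$. The CQ approximation with step size $k\in(0,1]$ is
$$\lambda^k(t):=e_m^T\sum_{j\ge0}W_j\big[g(t-jk+c_ik-k)\big]_{i=1}^m .$$
Its Laplace transform is $\mathrm{DtN}_k(s)\hat g(s)$, where
$$\mathrm{DtN}_k(s):=e_m^T\,\mathrm{DtN}\big(\boldsymbol\Delta(e^{-sk})/k\big)\,\big[e^{(c_i-1)sk}\big]_{i=1}^m .\tag{2.1}$$
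The error therefore has the symbol $E_k(s):=\mathrm{DtN}_k(s)-\mathrm{DtN}(s)$.

A wave leaving a flat boundary in the normal direction has $\partial_nu=-sg$. Hence $\|E_k(s)\|/|s|$ is the natural worst case relative error at the frequency $s$.

**Definition 2.2.** Fix $\sigma\in(0,1]$. The method is *pollution-free* on $\Omega^-$ if
$$\sup\big\{\|E_k(s)\|/|s|:\ \operatorname{Re}s=\sigma,\ 0<k\le1,\ |s|k\le\eta\big\}\to0\quad\text{as }\eta\to0 .$$

## 3 Main results

The first two theorems together show that the method is pollution-free if and only if $\Omega^-$ is convex.

**Theorem 3.1 (Convex obstacles).** *Let $\Omega^-$ be convex, $\sigma\in(0,1]$, $0\le\alpha\le q$ and $\alpha<p/2$. Then for all $k\in(0,1]$*
$$\|E_k(s)\|\le C|s|\min(1,|s|k)^\alpha\qquad\text{for }\operatorname{Re}s=\sigma,\tag{3.1}$$
$$\|\lambda-\lambda^k\|_{0,\sigma}\le Ck^\alpha\|g\|_{1+\alpha,\sigma}.\tag{3.2}$$
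*If $\alpha>1/2$, the right-hand side of (3.2) also bounds $\big(k\sum_je^{-2\sigma jk}\|(\lambda-\lambda^k)(jk)\|_\Gamma^2\big)^{1/2}$. If $\Gamma$ is of class $C^{1,1}$, the condition $\alpha<p/2$ can be relaxed to $\alpha\le p/2$. For $d=3$ the constant is independent of $\sigma$, so that (3.2) holds on the whole time axis without a weight.*

*Proof.* We use Theorem 3.3 below and the description of $\mathrm{DtN}_k$ in Lemma A.1. By (3.4), the quantity $N(s')=\|\mathrm{DtN}(s')-\mathrm{DtN}(1/k)\|$ in that lemma satisfies $N(s')\lesssim|s'|+1/k$.

If $|s|k\le\xi_0$, Lemma A.1(i) and (3.4) with $\theta=\alpha/p$ give
$$\|E_k(s)\|\le\|\mathrm{DtN}_k(s)-\mathrm{DtN}(s_k)\|+\|\mathrm{DtN}(s_k)-\mathrm{DtN}(s)\|\lesssim|s|(|s|k)^q+|s|(|s|k)^{\alpha}.$$
If $|s|k>\xi_0$, Lemma A.1(ii) gives $\|E_k(s)\|\lesssim1/k+N(s)\lesssim|s|$. This proves (3.1), and (3.2) follows by Plancherel's theorem.

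By Poisson summation, the square of the discrete norm is at most
$$\frac1{2\pi}\int_{|\omega|<\pi/k}\Big\|\sum_{j\in\mathbb Z}(E_k\hat g)\big(\sigma+i\omega+2\pi ij/k\big)\Big\|_\Gamma^2d\omega .$$
Write the right-hand side of (3.1) as $Ck^\alpha|s|^{1+\alpha}\max(1,|s|k)^{-\alpha}$. The claim follows from the Cauchy–Schwarz inequality, since $\sum_j(1+|j|)^{-2\alpha}<\infty$. ∎

Section 5 shows that the threshold $p/2$ is sharp for the Radau IIA methods on every convex obstacle.

**Theorem 3.2 (Nonconvex obstacles).** *Suppose that $\Omega^-$ is not convex, and fix $\sigma\in(0,1]$. There are $c_1,\varepsilon_0,k_0,C>0$ such that for $\operatorname{Re}s=\sigma$ and $k\le k_0$*
$$\|E_k(s)\|\le C|s|\big((|s|k)^q+|s|^{p+1}k^p\big)\quad\text{if }|s|^{p+1}k^p\le c_1,$$
$$\|E_k(s)\|\ge\varepsilon_0|s|\quad\text{if }|s|^{p+1}k^p=c_1 .$$
*In particular, the method is not pollution-free, and (3.2) fails for every $\alpha>0$.*

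*Proof.* The constants may depend on $\sigma$, but not on $c_1$. Let $|s|^{p+1}k^p\le c_1$ with $c_1$ small. Then $|s|k\le\xi_0$, and $|s_k-s|\sim|s|^{p+1}k^p$ is at most $\sigma/4$.

Integrating the bound of Lemma 4.1 along the path $s_k\to s_k+|s|\to1/k$ gives $N(s_k)\lesssim|s|\log(2+|s|)+1/k\lesssim1/k$. The same lemma and Cauchy's estimate give $\|\mathrm{DtN}''\|\lesssim|s|$ within distance $\sigma/4$ of $s$. By Lemma A.1(i),
$$E_k(s)=(s_k-s)\,\mathrm{DtN}'(s)+O\big(|s||s_k-s|^2+|s|(|s|k)^q\big).$$
This yields the upper bound.

If $|s|^{p+1}k^p=c_1$ and $k\to0$, then $|s|\to\infty$ and $|s|k\to0$. Theorem 3.3(ii) yields the lower bound, once first $c_1$ and then $k_0$ are chosen small.

Finally, insert $g(t)=e^{st}\chi(t/T)g_0$ with $\chi\in C_c^\infty(0,1)$ into (3.2) and let $T\to\infty$. This shows that (3.2) implies $\|E_k(s)\|\le C|s|(|s|k)^\alpha$, which contradicts the lower bound. ∎

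Both proofs rest on the following frequency domain result, which also characterizes convexity.

**Theorem 3.3.** *(i) Let $\Omega^-$ be convex. If $d=3$, let $s,s'\in\mathbb C_+$ be arbitrary. If $d=2$, let their real parts be at least some fixed $\sigma_0>0$. Then*
$$\|\mathrm{DtN}'(s)\|\le C\Big(\frac{|s|}{\operatorname{Re}s}\Big)^{1/2}\log^{12}\Big(2+\frac{|s|}{\operatorname{Re}s}\Big),\tag{3.3}$$
$$\|\mathrm{DtN}(s)-\mathrm{DtN}(s')\|\le C_\theta\max(|s|,|s'|)^{1-\theta}|s-s'|^\theta\qquad\text{for }0\le\theta<\tfrac12 .\tag{3.4}$$
*If $\Gamma$ is of class $C^{1,1}$, the logarithm can be omitted and $\theta=\frac12$ is allowed.*

*(ii) If $\Omega^-$ is not convex, then $\|\mathrm{DtN}'(s)\|\sim|s|$ for large $|s|$ on every line $\operatorname{Re}s=\sigma>0$.*

The proof is given in Section 4. We have not tried to optimize the power of the logarithm.

For $d=3$, (3.4) extends by continuity to the imaginary axis. Thus, replacing $s=i\omega$ by $s=(\varepsilon+i)\omega$ with $0<\varepsilon\le1$ changes the Helmholtz Dirichlet-to-Neumann map of a convex body by $O(\varepsilon^\theta\omega)$.

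For data in a frequency band, the spatial discretization does not bring pollution back. Let $X_h\subset H^{-1/2}(\Gamma)$ be closed subspaces with
$$\inf_{\varphi_h\in X_h}\|\varphi-\varphi_h\|_{H^{-1/2}(\Gamma)}\lesssim h^{1/2}\|\varphi\|_\Gamma .$$
Piecewise constants on shape regular meshes of size $h$ are an example. Let $\mathrm{DtN}^h(s)g\in X_h$ be the Galerkin solution of $V(s)\varphi=(K(s)-\frac12)g$, and define $\mathrm{DtN}^h_k$ as in (2.1). Let $\|\cdot\|_{|s|,-1/2}$ be the norm dual to $(|\cdot|^2_{H^{1/2}(\Gamma)}+|s|\|\cdot\|_\Gamma^2)^{1/2}$.

**Corollary 3.4 (Full discretization).** *Let $\Omega^-$ be convex and $\sigma\in(0,1]$. For every $\varepsilon>0$ there are $\eta_1,\eta_2\in(0,1]$ such that*
$$|s|^{1/2}\big\|(\mathrm{DtN}^h_k(s)-\mathrm{DtN}(s))g\big\|_{|s|,-1/2}\le\varepsilon\big(\|g\|_{H^1(\Gamma)}+|s|\|g\|_\Gamma\big)$$
*whenever $\operatorname{Re}s=\sigma$, $|s|\ge1$, $\eta_1/2\le|s|k\le\eta_1$ and $|s|h\le\eta_2$.*

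*Proof.* We have $|s|^{1/2}\|\cdot\|_{|s|,-1/2}\le\|\cdot\|_\Gamma$. By (3.1) we can fix $\eta_1$ so that $E_k(s)$ contributes at most $\varepsilon/2$.

By (A.1), the spectrum of $\boldsymbol\Delta(e^{-sk})$ now lies in a fixed compact subset of $\mathbb C_+$. So $\mathrm{DtN}^h_k(s)-\mathrm{DtN}_k(s)$ is a contour integral, with bounded weight, of $\mathrm{DtN}^h(s')-\mathrm{DtN}(s')$. Here $s'$ lies in a fixed sector and $|s'|\sim|s|$.

In a sector, $V(s')$ is uniformly bounded and coercive in $\|\cdot\|_{|s'|,-1/2}$, by the ellipticity, trace and lifting estimates in [MR21, Sec. 4.1]. Céa's lemma bounds the Galerkin error by $Ch^{1/2}\|\mathrm{DtN}(s')g\|_\Gamma$. Since $\mathrm{DtN}(1):H^1(\Gamma)\to L^2(\Gamma)$ is bounded, (3.4) gives $\|\mathrm{DtN}(s')g\|_\Gamma\lesssim\|g\|_{H^1(\Gamma)}+|s|\|g\|_\Gamma$. The spatial contribution is thus $C(\eta_1)(|s|h)^{1/2}$, which is at most $\varepsilon/2$ for small $\eta_2$. ∎

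## 4 Proofs

The proof of Theorem 3.3(i) has three ingredients.

1. $\mathrm{DtN}'(s)$ is a bilinear integral of two outgoing waves. Deforming $\Omega^+$ into $\mathbb C^d$ turns their oscillation into decay, and convexity gives the deformed equation a sign.
2. Up to an error caused by curvature, the deformed waves live within distance $(\sigma\omega)^{-1/2}$ of $\Gamma$.
3. In three dimensions, curvature can only be large near a set of dimension one. On such a set, pointwise bounds suffice.

### 4.1 Preliminaries

Green's formula shows that $\mathrm{DtN}(s)$ is symmetric and that
$$\langle(\mathrm{DtN}(s')-\mathrm{DtN}(s))g,\tilde g\rangle=(s^2-s'^2)\int_{\Omega^+}U(s)g\;U(s')\tilde g .\tag{4.1}$$
In particular,
$$\langle\mathrm{DtN}'(s)g,\tilde g\rangle=-2s\int_{\Omega^+}U(s)g\;U(s)\tilde g.\tag{4.2}$$
Let $v\in H^1_0(\Omega^+)$ solve $-\Delta v+s^2v=f$. Testing with $\bar s\bar v$, and Green's formula, give
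$$\|\nabla v\|_{\Omega^+}^2+|s|^2\|v\|_{\Omega^+}^2\le\sigma^{-2}\|f\|_{\Omega^+}^2,\qquad\int_{\Omega^+}f\,U(s)g=\langle\partial_nv,g\rangle.\tag{4.3}$$

We use two facts about bounded Lipschitz domains. If $v\in H^1$, $\Delta v\in L^2$ and the trace of $v$ is in $H^1$, then the normal derivative is in $L^2$, with a corresponding estimate [McL00, Thm. 4.24]. Such a $v$ can be approximated in all these norms by functions that are smooth up to the boundary [CD98]. This justifies the multiplier identities below.

The first lemma is a standard consequence of Rellich's identity and does not need convexity.

**Lemma 4.1.** *For $\sigma\ge\sigma_0>0$ we have $\|U(s)g\|_{\Omega^+}\lesssim\sigma^{-1/2}\|g\|_\Gamma$ and $\|\mathrm{DtN}'(s)\|\lesssim|s|/\sigma$.*

*Proof.* Choose a real vector field $Y\in C_c^\infty$ with $Y\cdot n\ge1$ a.e. on $\Gamma$. For $v$ as in (4.3),
$$\int_\Gamma(Y\cdot n)|\partial_nv|^2=\int_{\Omega^+}\operatorname{div}Y|\nabla v|^2-2\operatorname{Re}(DY\nabla v\cdot\nabla\bar v)-2\operatorname{Re}\big((s^2v-f)\,Y\cdot\nabla\bar v\big).$$
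The term containing $\operatorname{Re}s^2$ equals $\operatorname{Re}s^2\int\operatorname{div}Y|v|^2$. Since $|\operatorname{Im}s^2|\le2\sigma|s|$, (4.3) gives $\|\partial_nv\|_\Gamma^2\lesssim\sigma^{-1}\|f\|^2_{\Omega^+}$. The claims follow by duality and (4.2). ∎

From now until the end of Section 4.3, $\Omega^-$ is convex. There is $c_0>0$ such that
$$\text{for all }y\in\Gamma\text{ and }0<r\le1,\quad B(y,r)\cap\Omega^-\text{ contains a ball of radius }c_0r.\tag{4.4}$$
If $B(x_0,r)\subset\Omega^-$, convexity gives $(y-x_0)\cdot n(y)\ge r$ on $\Gamma$. So $Y$ can be built from fields $x-x_0$ by a partition of unity, with bounds depending only on $c_0$. All constants up to the end of Section 4.3 depend only on $c_0$, except in Corollary 4.6.

We also assume throughout this part that $\omega\ge\sigma>0$ and that $\delta\le\delta_0$ for a sufficiently small $\delta_0$, where
$$\delta:=(\sigma\omega)^{-1/2},\qquad\ell:=\sigma^2/|s|^3,\qquad L:=\log(2+|s|/\sigma).$$
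Then $|s|\ge1/\delta$, $2\ell\le\delta$, $|s|\ell\le1$ and $\sigma\delta\le1$. Moreover, $\log(\delta/\ell)+\log(1/(\sigma\ell))\lesssim L$.

Let $\rho:=\operatorname{dist}(\cdot,\Omega^-)$ and $\nu:=\nabla\rho$. The function $\rho$ is convex on $\mathbb R^d$. In $\Omega^+$ we have $|\nu|=1$ and $0\le\nabla^2\rho\le\rho^{-1}I$.

**Lemma 4.2.** $\|U(s)g\|_{\{0<\rho<3\ell\}}\lesssim\ell^{1/2}\|g\|_\Gamma$.

*Proof.* The function $(U(s)-U(s'))g$ lies in $H_0^1(\Omega^+)$ and solves the equation for $s$ with right-hand side $(s'^2-s^2)U(s')g$. For real $s'\ge1$ and any $s\in\mathbb C_+$, (4.3) and Lemma 4.1 therefore give
$$\|\nabla(U(s)-U(s'))g\|_{\Omega^+}\lesssim|s^2-s'^2|\,(\operatorname{Re}s)^{-1}s'^{-1/2}\|g\|_\Gamma .$$
Apply this to consecutive members of the sequence $s,|s|,2|s|,4|s|,\dots$, stopping at the first real member $s_*\ge1/\ell$. The first step contributes $|s|^{3/2}/\sigma=\ell^{-1/2}$, and the others form a geometric series. Hence $\|\nabla(U(s)-U(s_*))g\|_{\Omega^+}\lesssim\ell^{-1/2}\|g\|_\Gamma$.

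By (4.4), Friedrichs' inequality holds for $H^1_0(\Omega^+)$ on the layer with a constant $\lesssim\ell$. Finally, $\|U(s_*)g\|_{\Omega^+}\lesssim\ell^{1/2}\|g\|_\Gamma$ by Lemma 4.1. ∎

Next we smooth $\rho$ as in [Lie85]. Let $\chi_0(\xi):=C\exp(-1/(1-16|\xi|^2))$ for $|\xi|<\frac14$, extended by zero and normalized to have integral one. Each derivative of $\chi_0$ is bounded by a multiple of $\chi_0^{1/2}$. Put
$$G(x,\tau):=\int\rho(x-\tau\xi)\chi_0(\xi)\,d\xi .$$
Since $|\partial_\tau G|\le\frac14$, the equation $\psi(x)=G(x,\psi(x))$ has a unique solution. For $x\in\Omega^+$ define
$$[f]_x:=\int f(x-\psi(x)\xi)\chi_0(\xi)\,d\xi,\qquad\beta(x)^2:=\big[\,|\nu-[\nu]_x|^2\,\big]_x=1-|[\nu]_x|^2 .$$
Thus $\beta\in[0,1]$ measures how much the normal varies at the scale $\rho(x)$.

**Lemma 4.3 (Regularized distance).** *The function $\psi$ is convex on $\mathbb R^d$ and smooth in $\Omega^+$, and $\rho\le\psi\le\frac43\rho$. In $\Omega^+$,*
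$$|\nabla\psi|\sim1,\qquad\big||\nabla\psi|^2-1\big|\lesssim\beta,\qquad|\nabla^j\psi|\lesssim\beta\rho^{1-j}\quad(j=2,3,4),\tag{4.5}$$
$$\nabla\psi(x)\cdot(x-y)\ge\psi(x)\quad\text{for all }y\in\Gamma.\tag{4.6}$$

*Proof.* Jensen's inequality gives $\psi\ge\rho$, and $\psi\le\rho+\psi/4$. The epigraph of $\psi$ is $\{G(x,\tau)\le\tau\}$, which is convex because $G$ is jointly convex. Since $\psi=0$ on $\Gamma$, (4.6) follows.

The implicit function theorem gives smoothness in $\Omega^+$ and
$$\nabla\psi(x)=[\nu]_x/(1-\partial_\tau G).\tag{4.7}$$
The average $[\cdot]_x$ involves only points of $B(x,\rho(x)/3)$, where $|\nu-\nu(x)|\le\frac12$. Hence $|\nabla\psi|\sim1$.

Fix $x$ and subtract from $G$ the linear function with spatial gradient $[\nu]_x$. At $(x,\psi(x))$, a derivative of order $j\ge1$ of the remainder has the form
$$\psi^{1-j}\int\big(\nu(x-\psi\xi)-[\nu]_x\big)\cdot\zeta(\xi)\,d\xi\qquad\text{with }|\zeta|\lesssim\chi_0^{1/2}.$$
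By the Cauchy–Schwarz inequality this is $O(\beta\rho^{1-j})$. Now (4.7) and repeated differentiation of $\psi=G(\cdot,\psi)$ give (4.5). ∎

### 4.2 Complex scaling and smooth geometries

On $\Omega_\ell:=\{\psi>\ell\}$ we define
$$\phi:=\psi-\ell,\qquad Z(x):=x-i\phi\nabla\psi,\qquad B:=\nabla\psi\otimes\nabla\psi+\phi\nabla^2\psi .$$
Then $DZ=I-iB$. The matrix $B$ is real, symmetric, nonnegative and bounded. By (4.5), $|\nabla B|\lesssim\beta/\rho$ and $|\nabla^2B|\lesssim\beta/\rho^2$. We put $H:=(I-iB)^{-2}$ and $J:=\det(I-iB)$, with the square root $J^{1/2}:=\exp(\frac12\operatorname{tr}\log(I-iB))$. Note that $|J|\sim1$.

For $z\in\mathbb C^d$ let $D(z,y):=\sqrt{(y-z)\cdot(y-z)}$, with the principal branch. The fundamental solution $\Phi_z(y)$ is $e^{-sD}/(4\pi D)$ for $d=3$ and $K_0(sD)/(2\pi)$ for $d=2$. The representation formula
$$u(z)=\langle\partial_n\Phi_z,g\rangle-\langle\partial_nu,\Phi_z\rangle\tag{4.8}$$
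extends $u=U(s)g$ holomorphically to all $z$ such that $D^2\notin(-\infty,0]$ for every $y\in\Gamma$.

**Lemma 4.4.** *The function $w:=J^{1/2}\,u\circ Z$ is smooth on $\overline{\Omega_\ell}$ and decays exponentially together with its gradient. It satisfies*
$$-\operatorname{div}(H\nabla w)+(s^2+\mathcal V)w=0,\qquad|\mathcal V|\lesssim\beta/\rho^2 .\tag{4.9}$$
*If $\tilde u,\tilde w$ belong to a second datum $\tilde g$, then $\int_{\Omega_\ell}u\tilde u=\int_{\Omega_\ell}w\tilde w$.*

*Proof.* For $\tau\in[0,1]$ let $X:=\tau\phi\nabla\psi$ and $Z_\tau:=x-iX$. For $y\in\Gamma$,
$$D(Z_\tau,y)^2=|x-y|^2-|X|^2-2iX\cdot(x-y).$$
Here $|X|\lesssim\rho\le|x-y|$, and $X\cdot(x-y)\gtrsim|X|\rho$ by (4.6). If $|X|\le|x-y|/2$, the real part is comparable to $|x-y|^2$. Otherwise the modulus of the imaginary part is. Thus $Z_\tau(x)$ lies in the domain of holomorphy, and
$$|D|\sim|x-y|,\qquad\operatorname{Im}D\le-X\cdot(x-y)/|D|\le0 .\tag{4.10}$$
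In particular $\operatorname{Re}(sD)\ge\sigma|D|$, which gives the decay.

The chain rule and Piola's identity give $\operatorname{div}(JH\nabla(u\circ Z))=s^2J\,u\circ Z$. Since $H$ is symmetric, this is (4.9) with $\mathcal V=J^{-1/2}\operatorname{div}(H\nabla J^{1/2})$. The bound on $\mathcal V$ follows from those on $\nabla B$ and $\nabla^2B$.

Finally,
$$\partial_\tau\big((u\tilde u)(Z_\tau)\det DZ_\tau\big)=\operatorname{div}\big((u\tilde u)(Z_\tau)\operatorname{adj}(DZ_\tau)\,\partial_\tau Z_\tau\big),$$
and $\partial_\tau Z_\tau=0$ on $\partial\Omega_\ell$. Integration in $x$ and $\tau$ proves the last claim. ∎

By (4.2) and Lemmas 4.2 and 4.4, for any $M_0\ge1$,
$$\|w\|_{\Omega_\ell}^2\le M_0\,\delta\|g\|_\Gamma^2\ \text{ for all }g\quad\Longrightarrow\quad\|\mathrm{DtN}'(s)\|\lesssim M_0|s|\delta\sim M_0(|s|/\sigma)^{1/2}.\tag{4.11}$$
We estimate $w$ through the weighted energy
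$$\mathcal E:=\int_{\Omega_\ell}\phi\,\big(|B^{1/2}\nabla w|^2+\delta^{-2}|w|^2\big).$$

**Lemma 4.5 (Weighted estimates).** *We have*
$$\|w\|_{\Omega_\ell}^2\lesssim\delta\,\mathcal E,\qquad\int_{\Omega_\ell}\frac{|w|^2}\rho\lesssim L^2\mathcal E,\tag{4.12}$$
$$\mathcal E\lesssim\|g\|_\Gamma^2+\int_{\Omega_\ell}\frac\beta\rho|w|^2 .\tag{4.13}$$

*Proof. Step 1 (proof of (4.12)).* Let $f$ be increasing with $f(\ell)=0$, and integrate $\operatorname{div}(f(\psi)|w|^2\nabla\psi)$ over $\Omega_\ell$. Since $\Delta\psi\ge0$ and $|\nabla\psi\cdot\nabla w|\le|B^{1/2}\nabla w|$, we get
$$\int f'(\psi)|w|^2\lesssim\mathcal E^{1/2}\Big(\int\frac{f(\psi)^2}{\phi}|w|^2\Big)^{1/2}.$$
The choice $f(\psi)=\phi$ gives the first estimate.

For $f(\psi)=\log(\psi/\ell)$ we have $f^2/\phi\lesssim L^2(1/\psi+\phi/\delta^2)$, as one checks separately for $\psi\le2\ell$, for $2\ell\le\psi\le\delta$ and for $\psi\ge\delta$. Thus $S:=\int|w|^2/\psi$ satisfies $S\lesssim L\mathcal E^{1/2}(S+\mathcal E)^{1/2}$. This gives the second estimate.

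*Step 2 (a thin layer).* Let $\mathcal T:=\{\ell<\psi<(1+c)\ell\}$ with a small absolute constant $c$. For $x\in\mathcal T$, the function $u$ solves the equation in $B(x,\ell/2)$, and $|s|\ell\le1$. Also $|Z(x)-x|\lesssim c\ell$. For small $c$, interior analytic regularity therefore gives
$$|w(x)|^2+\ell^2|\nabla w(x)|^2\lesssim\ell^{-d}\|u\|^2_{B(x,\ell/2)}.$$
With Lemma 4.2 we obtain $\int_{\mathcal T}(\ell^{-1}|w|^2+\ell|\nabla w|^2)\lesssim\|g\|_\Gamma^2$.

Now integrate $\operatorname{div}(f(\psi)|w|^2\nabla\psi)$ over $\mathcal T$, with $f$ decreasing linearly from $1$ to $0$. This yields
$$\int_{\partial\Omega_\ell}|w|^2+\int_{\mathcal T}|w||\nabla w|\lesssim\|g\|^2_\Gamma.\tag{4.14}$$

*Step 3 (proof of (4.13)).* Test (4.9) with $\phi\bar w$ and take imaginary parts. Since $\operatorname{Im}H=2B(I+B^2)^{-2}$ and $\operatorname{Im}s^2=2\delta^{-2}$, there is $c'>0$ with
$$c'\mathcal E\le-\operatorname{Im}\int_{\Omega_\ell}(H\nabla\psi\cdot\nabla w)\bar w+C\int_{\Omega_\ell}\frac\beta\rho|w|^2 .$$
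The scaling angle was chosen so that $(1-i)^{-2}=i/2$ is purely imaginary. Write $H\nabla\psi=\frac i2\nabla\psi+\mathbf r$. The first part contributes
$$-\frac14\int_{\Omega_\ell}\nabla\psi\cdot\nabla|w|^2=\frac14\int_{\partial\Omega_\ell}|\nabla\psi||w|^2+\frac14\int_{\Omega_\ell}\Delta\psi\,|w|^2 .$$
By (4.14) and (4.5), this is bounded by the right-hand side of (4.13).

For the second part, $H-\frac i2I=(B-I)h(B)$ with a function $h$ that is bounded on $\mathbb R$. Hence
$$\mathbf r\cdot\nabla w=\big((|\nabla\psi|^2-1)\nabla\psi+\phi\nabla^2\psi\,\nabla\psi\big)\cdot h(B)\nabla w .$$
Both $\nabla\psi\otimes\nabla\psi$ and $\phi\nabla^2\psi$ lie between $0$ and $B$, and the latter has norm $O(\beta)$. As $h(B)$ commutes with $B^{1/2}$, the Cauchy–Schwarz inequality gives $|\mathbf r\cdot\nabla w|\lesssim\beta^{1/2}|B^{1/2}\nabla w|$.

On $\mathcal T$ we apply (4.14). Outside $\mathcal T$ we have $\phi\sim\rho$, so the contribution is at most $C\mathcal E^{1/2}(\int\beta|w|^2/\rho)^{1/2}$. Young's inequality completes the proof. ∎

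**Corollary 4.6.** *If $\Gamma$ is of class $C^{1,1}$, then $\|\mathrm{DtN}'(s)\|\lesssim(|s|/\sigma)^{1/2}$.*

*Proof.* Here $\nu$ is Lipschitz on $\Omega^+$, so $\beta\lesssim\rho$. By (4.12), the last term of (4.13) is $O(\delta\mathcal E)$ and can be absorbed for small $\delta_0$. Now apply (4.12) and (4.11). ∎

### 4.3 General convex geometries

At an edge, $\beta$ does not tend to zero, and the last term of (4.13) cannot be absorbed. Let $d=3$ until the last step of Proposition 4.10.

#### 4.3.1 Geometry near edges

Where $\beta$ is large, the obstacle lies inside a wedge. Moreover, this happens only near a set of dimension one.

**Lemma 4.7.** *(i) For each $x\in\Omega^+$ there is a unit vector $e$ such that*
$$\nabla\psi(x)\cdot(x-y)\gtrsim\rho(x)+\beta(x)^2\,|e\times(x-y)|\qquad\text{for all }y\in\Gamma .$$
*(ii) For $y\in\Gamma$ and $0<r\le R$ we have $\int_{B(y,R)\cap\{r\le\rho\le2r\}}\beta^2\lesssim r^2R$.*

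*Proof.* (i) Let $\Sigma:=[\nu\otimes\nu]_x$ have eigenvalues $\mu_1\ge\mu_2\ge\mu_3\ge0$, which sum to one. Let $e$ be a unit eigenvector for $\mu_3$. Any two normals $\nu,\nu'$ in the average satisfy $0\le\nu\cdot\nu'\le1$. Averaging $1-\nu\cdot\nu'\le1-(\nu\cdot\nu')^2$ in both variables gives
$$\beta^2\le1-\operatorname{tr}\Sigma^2\le2(1-\mu_1)\le4\mu_2 .$$
For $x'\in B(x,\rho(x)/3)$, convexity gives $\nu(x')\cdot(x-y)\ge\rho(x')-|x-x'|>0$. Therefore
$$[\nu]_x\cdot(x-y)=\big[\,|\nu\cdot(x-y)|\,\big]_x\ge|\Sigma(x-y)|\ge\tfrac14\beta^2|e\times(x-y)| .$$
Combine this with (4.7) and (4.6).

(ii) We have $|\nabla\nu|^2\le\Delta\rho/\rho$. Poincaré's inequality thus gives $\beta(x)^2\lesssim\rho(x)^{-2}\int_{B(x,\rho(x)/3)}\Delta\rho$. By Fubini's theorem and the coarea formula, the integral in question is at most
$$Cr\int_{r/2}^{3r}\int_{S_\tau}\Delta\rho\,dS\,d\tau,\qquad S_\tau:=\{\rho=\tau\}\cap B(y,2R).$$
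The map $(x,a)\mapsto x+a\nu(x)$ is injective from $S_\tau\times(0,R)$ into $B(y,3R)$. Its Jacobian is $\det(I+a\nabla^2\rho)\ge a\Delta\rho$. Comparing volumes gives $\int_{S_\tau}\Delta\rho\,dS\lesssim R$ for a.e. $\tau$. ∎

#### 4.3.2 Pointwise bounds

Suppose that $0\in\Omega^-$, and write $r=|y|$ and $\hat y=y/r$. On $\Gamma$ we define
$$a:=\hat y\cdot n>0,\qquad Q(\xi):=2\operatorname{Re}\big((\hat y\cdot\bar\xi)(n\cdot\xi)\big)-a|\xi|^2\quad(\xi\in\mathbb C^3).$$

**Lemma 4.8 (Morawetz estimate).** *Let $s\in\mathbb C_+$ be arbitrary. Let $v\in H^1(\Omega^+)$ with $\gamma v\in H^1(\Gamma)$ solve $-\Delta v+s^2v=f$, where $f\in L^2$ has bounded support. Then $F:=re^{sr}v$ satisfies*
$$\int_\Gamma Q(\nabla F)\le\frac12\int_{\Omega^+}r^3e^{2\sigma r}|f|^2 .$$

*Proof.* We have $\Delta F=2(s+1/r)\partial_rF-re^{sr}f$. Consequently,
$$\operatorname{div}\big(2\operatorname{Re}(\partial_r\bar F\,\nabla F)-|\nabla F|^2\hat y\big)=\Big(4\sigma+\frac2r\Big)|\partial_rF|^2-2\operatorname{Re}(re^{sr}f\,\partial_r\bar F)\ge-\frac12r^3e^{2\sigma r}|f|^2 .$$
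Integrate over $\Omega^+\cap B(0,R)$. The flux through the sphere is at most $\int_{r=R}|\partial_rF|^2$. This tends to zero as $R\to\infty$, because the representation formula gives $\partial_rF=O(r^{-2})$. ∎

**Lemma 4.9.** *Let $M\ge1$, and let $x\in\Omega_\ell$ satisfy $\beta(x)>0$ and $\rho(x)\le M\delta\le1$. Then*
$$|w(x)|^2\le\frac{C_M}{\beta(x)^4\rho(x)}\int_\Gamma\frac{e^{-c\sigma|x-y|}}{|x-y|}|g(y)|^2\,dS(y).$$

*Proof.* Write $\rho=\rho(x)$, $\beta=\beta(x)$, $z=Z(x)$ and $\kappa:=1+|s|\rho$. By (4.4) we may choose the origin so that $B(0,c_0\rho)\subset\Omega^-$ and $|x|\le2\rho$. Then $|z|\lesssim\rho$, and for $y\in\Gamma$
$$r\sim|x-y|\sim|D|,\qquad ar=y\cdot n\ge c_0\rho .$$

*Step 1 (duality).* Let $v:=U(s)\gamma\Phi_z$. By (4.8) and the symmetry of $\mathrm{DtN}(s)$, we have $u(z)=\langle\partial_n(\Phi_z-v),g\rangle$.

Put $F:=re^{sr}v$, $F_0:=re^{sr}\Phi_z$ and $\mu:=re^{sr}\partial_n(\Phi_z-v)$. Since $F=F_0$ on $\Gamma$, we have $\nabla F=\nabla F_0-\mu n$ there. Hence
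$$Q(\nabla F)=Q(\nabla F_0)-2\operatorname{Re}(\mu\,\partial_r\bar F_0)+a|\mu|^2 .$$
Lemma 4.8 with $f=0$ and Young's inequality give
$$\int_\Gamma a|\mu|^2\lesssim I_1+I_2,\qquad I_1:=\int_\Gamma a|\nabla F_0|^2,\quad I_2:=\int_\Gamma\frac{|\partial_rF_0|^2}a .$$
By the Cauchy–Schwarz inequality,
$$|w(x)|^2\lesssim(I_1+I_2)\int_\Gamma\frac{e^{-2\sigma r}}{ar^2}|g|^2\lesssim\frac{I_1+I_2}\rho\int_\Gamma\frac{e^{-2\sigma r}}r|g|^2 .$$
It remains to show that $I_1+I_2\lesssim\beta^{-4}$.

*Step 2 (bounds for $F_0$).* We have $F_0=\frac r{4\pi D}e^{s(r-D)}$. Since $|r+D|\ge r$,
$$r-D=\frac{2y\cdot z-z\cdot z}{r+D}=O(\rho),\qquad\nabla(r-D)=\frac{(D-r)\hat y+z}D=O\Big(\frac\rho r\Big),$$
$$\partial_r(r-D)=\frac{z\cdot z+(D-r)\,\hat y\cdot z}{D(r+D)}=O\Big(\frac{\rho^2}{r^2}\Big),\qquad\nabla\frac rD=O\Big(\frac\rho{r^2}\Big).$$
Because $\sigma\rho\le M$, we also have $|e^{s(r-D)}|\le C_Me^{\omega\operatorname{Im}D}$. With $e$ from Lemma 4.7(i), we claim that
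$$e^{\omega\operatorname{Im}D}\lesssim P(y):=\exp\Big(-c\kappa\,\frac{\rho+\beta^2|e\times y|}r\Big).$$
If $\psi(x)\ge2\ell$, then $\phi(x)\gtrsim\rho$. In this case (4.10) and Lemma 4.7(i) give the claim with $|s|\rho$ in place of $\kappa$. The fraction in the exponent is bounded, so $|s|\rho$ may be replaced by $\kappa$. If $\psi(x)<2\ell$, then $\kappa\lesssim1$ and $P\gtrsim1$, and the claim follows from $\operatorname{Im}D\le0$. Altogether,
$$|\nabla F_0|\lesssim\frac\kappa rP,\qquad|\partial_rF_0|\lesssim\frac{\kappa\rho}{r^2}P .$$

*Step 3 (integration).* Radial projection is a bijection from $\Gamma$ onto the unit sphere, with $a\,dS=r^2d\hat y$. Therefore
$$I_1\lesssim\kappa^2\int_{S^2}\exp(-c\kappa\beta^2|e\times\hat y|)\,d\hat y\lesssim\beta^{-4}.$$
Surface area is monotone under inclusion of convex sets. So $\Gamma\cap\{r<2R,\ |e\times y|<\tau\}$ has area $O(R\tau)$ for all $\tau>0$. It follows that
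$$\int_{\Gamma\cap\{R\le r<2R\}}P^2\lesssim\frac{R^2}{\kappa\beta^2}\,e^{-c\kappa\rho/R}.$$
Using $1/a\lesssim r/\rho$ and summing over dyadic $R$, we obtain
$$I_2\lesssim\beta^{-2}\sum_R\frac{\kappa\rho}Re^{-c\kappa\rho/R}\lesssim\beta^{-2}.\qquad∎$$

#### 4.3.3 The estimate at high frequency

**Proposition 4.10.** *For $d\in\{2,3\}$ we have $\|\mathrm{DtN}'(s)\|\lesssim(|s|/\sigma)^{1/2}L^{12}$.*

*Proof. Step 1 ($d=3$).* We split the last integral of (4.13) into three parts.

On $\{\rho>M\delta\}$ we have $1/\rho\lesssim\phi/(M\delta)^2$, so this part is $O(\mathcal E/M^2)$. We fix $M$ large enough to absorb it, and we require $M\delta_0\le1$.

On $\{\beta<\varepsilon\}$, (4.12) gives the bound $O(\varepsilon L^2\mathcal E)$. We absorb it by taking $\varepsilon$ to be a small multiple of $L^{-2}$.

On the remaining set, $\beta^{-3}\le\varepsilon^{-5}\beta^2$. By Lemma 4.9, its contribution is at most
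$$C\varepsilon^{-5}\int_\Gamma|g(y)|^2\int_{\{\ell/2<\rho\le M\delta\}}\frac{\beta(x)^2}{\rho(x)^2}\,\frac{e^{-c\sigma|x-y|}}{|x-y|}\,dx\,dS(y).$$
Split the inner integral dyadically into pieces with $\rho\sim r$ and $|x-y|\sim R\gtrsim r$. By Lemma 4.7(ii), each piece is $O(e^{-c'\sigma R})$. There are $O(L)$ values of $r$, and for each of them the sum over $R$ is $O(L)$. Hence $\mathcal E\lesssim L^{12}\|g\|_\Gamma^2$. Now apply (4.12) and (4.11).

*Step 2 ($d=2$).* The cylinders $\Omega^-\times(-T,T)$, $T\ge1$, satisfy (4.4) with a common $c_0$. Take a real $\chi\in C_c^\infty(-1,1)$ of unit $L^2$ norm and put $\chi_T:=T^{-1/2}\chi(\cdot/T)$.

Let $u=U(s)g$ be a planar solution. The function $u(x_1,x_2)\chi_T(x_3)$, extended by zero, is defined outside the cylinder, and its trace has norm $\|g\|_\Gamma$. It solves the equation up to a residual of norm $O(T^{-2})$. By (4.3), it differs from the exact solution with the same trace by $O(T^{-2})$ in $L^2$. Apply Step 1 and (4.2) to two such functions and let $T\to\infty$. ∎

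### 4.4 Proof of Theorem 3.3

One more estimate is needed close to the imaginary axis.

**Lemma 4.11.** *Let $d=3$, let $\Omega^-$ be convex, and fix $\sigma_1>0$. Then $\|\mathrm{DtN}'(s)\|\lesssim1+|s|$ for $0<\sigma\le\sigma_1$.*

*Proof.* Let $0\in\Omega^-\subset B(0,R/2)$. Apply Lemma 4.8 to $v\in H^1_0(\Omega^+)$ with $f$ supported in $B(0,3R)$. Then $Q(\nabla F)=a|\partial_nF|^2$, so $\|\partial_nv\|_\Gamma\lesssim\|f\|_{\Omega^+}$. By the duality in (4.3), $u=U(s)g$ satisfies $\|u\|_{\Omega^+\cap B(0,3R)}\lesssim\|g\|_\Gamma$. The same holds for $\tilde u=U(s)\tilde g$.

Let $\chi$ be smooth, equal to $0$ on $B(0,R)$ and to $1$ outside $B(0,2R)$. In view of (4.2), it remains to bound $2s\int\chi^2u\tilde u$.

The function $f:=(-\Delta+s^2)(\chi u)$ vanishes outside $B(0,2R)$. Caccioppoli's inequality gives $\|f\|_{\mathbb R^3}\lesssim(1+|s|)\|g\|_\Gamma$. Define $\tilde f$ likewise. The kernel of $(-\Delta+s^2)^{-2}$ is $e^{-s|x-y|}/(8\pi s)$, so
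$$2s\int\chi^2u\tilde u=\frac1{4\pi}\iint e^{-s|x-y|}f(x)\tilde f(y)\,dx\,dy .$$
Here we may cut off $e^{-s|x|}$ smoothly and radially beyond $|x|=4R$. The resulting function has Fourier transform $O((1+|s|)^{-1})$. For $|s|\le1$ this is trivial. For $|\xi|\ge|s|/2$ it follows from the factor $\sin(|\xi|r)/|\xi|$ in the radial transform. For $|\xi|<|s|/2$ it follows from one integration by parts along each ray. Plancherel's theorem completes the proof. ∎

*Proof of Theorem 3.3(i).* By complex conjugation we may assume $\omega\ge0$. There are three cases for (3.3).

- If $\omega\ge\sigma$ and $\delta\le\delta_0$, use Proposition 4.10 or Corollary 4.6.
- If $\omega\le\sigma$ and $\sigma\ge1$, use Lemma 4.1.
- Otherwise $\sigma\lesssim1$ and $\sigma|s|\lesssim1$, so that $1+|s|\lesssim(|s|/\sigma)^{1/2}$. For $d=3$, use Lemma 4.11. For $d=2$ and $\sigma\ge\sigma_0$, $|s|$ is bounded and Lemma 4.1 applies.

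For (3.4) it suffices to treat $\theta>0$. Put $S:=\max(|s|,|s'|)$ and $h:=|s-s'|\le2S$. On the path $s\to s+h\to s'+h\to s'$, (3.3) gives $\|\mathrm{DtN}'(z)\|\lesssim(S/\operatorname{Re}z)^{1-\theta}$. Integration along the path yields $S^{1-\theta}h^\theta$. ∎

*Proof of Theorem 3.3(ii).* The upper bound is Lemma 4.1. For the lower bound we send two beams towards each other.

A Lipschitz domain is the interior of its closure, so $\overline{\Omega^-}$ is not convex. Hence some segment with endpoints in $\Omega^-$ meets $\Omega^+$. Choose coordinates $x=(x_1,x')$ so that the segment is parallel to the $x_1$-axis. Let $f_1,f_2\in C_c^\infty(\Omega^-)$ be nonnegative, and positive at the left and right endpoint, respectively. Put
$$a_1(x):=\int_{-\infty}^{x_1}f_1(\tau,x')\,d\tau,\quad a_2(x):=\int_{x_1}^\infty f_2(\tau,x')\,d\tau,\quad u_1:=e^{-sx_1}a_1,\quad u_2:=e^{sx_1}a_2 .$$
In $\Omega^+$ we have $\partial_1a_j=0$, so $(-\Delta+s^2)u_j=-e^{\mp sx_1}\Delta a_j$. On the line $\operatorname{Re}s=\sigma$, these residuals are bounded in $L^2(\Omega^+)$. The norms $\|u_j\|_{\Omega^+}$ and $\|\gamma u_j\|_\Gamma$ are bounded as well.

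By (4.3), $\|U(s)\gamma u_j-u_j\|_{\Omega^+}=O(1/|s|)$. Then (4.2) gives
$$\langle\mathrm{DtN}'(s)\gamma u_1,\gamma u_2\rangle=-2s\int_{\Omega^+}a_1a_2+O(1).$$
The integral is positive and independent of $s$. ∎

## 5 Sharpness

The loss from $p$ to $p/2$ is caused by waves at glancing incidence, which occur on every obstacle. The higher orders in [BLM11, MR21] concern fixed data as $k\to0$, so they are compatible with the following statement.

**Proposition 5.1.** *Let $2q>p$, as for all Radau IIA methods, and let $\Omega^-$ be convex. Then (3.2) fails for every $\alpha>p/2$.*

*Proof. Step 1 (blow-up).* Let $a_\omega\to a\in\mathbb C_+$ and $\tilde a_\omega\to\tilde a\in\mathbb C_+$ as $\omega\to\infty$. We claim that
$$\liminf_{\omega\to\infty}\ \omega^{-1}\|\mathrm{DtN}(\omega a_\omega)-\mathrm{DtN}(\omega\tilde a_\omega)\|\ge\big|\sqrt{a^2+1}-\sqrt{\tilde a^2+1}\big|.\tag{5.1}$$
Place the origin at a point of $\Gamma$ with a unique supporting hyperplane $\{x_d=0\}$, with $\Omega^-$ below it. By scaling, the expression under the limit is the norm of $\mathrm{DtN}(a_\omega)-\mathrm{DtN}(\tilde a_\omega)$ for the domain $\omega\Omega^+$. These domains decrease to the upper half-space, up to a null set.

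Take a real $\varphi\in C_c^\infty(\mathbb R^{d-1})$ of unit $L^2$ norm. Take a smooth $\chi$ equal to $1$ on $[-1,\infty)$ and to $0$ below $-2$. With the unitary Fourier transform $\mathcal F$ in the first $d-1$ variables, set
$$u_0:=\chi(x_d)\,\mathcal F^{-1}\big[e^{-x_d\sqrt{a^2+|\xi|^2}}\varphi(\xi)\big].$$
Define $\tilde u_0$ likewise with $\tilde a$ and $\varphi(-\xi)$. Both are Schwartz functions.

By dominated convergence, $(-\Delta+a_\omega^2)u_0\to0$ in $L^2(\omega\Omega^+)$. By (4.3), the exact solution with the same trace is therefore $u_0+o(1)$ in $L^2$. On bounded sets, $\omega\Gamma$ is a graph whose slope tends to zero, and its area in $B(0,R)$ is $O(R^{d-1})$. Hence $\|u_0\|_{\omega\Gamma}\to1$. The same statements hold for $\tilde u_0$.

By (4.1), the lower limit in (5.1) is at least
$$\Big|(a^2-\tilde a^2)\int_{x_d>0}u_0\tilde u_0\Big|=\Big|\int\big(\sqrt{a^2+|\xi|^2}-\sqrt{\tilde a^2+|\xi|^2}\big)\varphi(\xi)^2\,d\xi\Big| .$$
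Concentrating $\varphi$ at a point with $|\xi|=1$ proves (5.1).

*Step 2.* Suppose that (3.2) holds. As in the proof of Theorem 3.2, we then have $\|E_k(s)\|\lesssim|s|(|s|k)^\alpha$. Fix a small $\eta>0$, and take $s=\sigma+i\omega$ and $k=\eta/\omega$. Lemma A.1(i) for the step sizes $k$ and $k/2$, together with (3.4), gives
$$\omega^{-1}\|\mathrm{DtN}(s_k)-\mathrm{DtN}(s_{k/2})\|\lesssim\eta^\alpha+\eta^q .$$
As $\omega\to\infty$, we have $s_k/\omega\to a:=z_0(i\eta)/\eta$ and $s_{k/2}/\omega\to\tilde a:=2z_0(i\eta/2)/\eta$. Both limits lie in $\mathbb C_+$ by (A.1). Moreover,
$$|a^2+1|=2|c_p|\eta^p(1+O(\eta)),\qquad|\tilde a^2+1|=2|c_p|(\eta/2)^p(1+O(\eta)).$$
So (5.1) gives $\eta^{p/2}\lesssim\eta^\alpha+\eta^q$. This is impossible for small $\eta$ if $\alpha,q>p/2$. ∎

## Appendix A. The symbol of the Runge–Kutta method

We separate one eigenvalue of $\boldsymbol\Delta(\zeta)$ from the others, as is standard in the analysis of Runge–Kutta CQ (compare [LO93, BLM11]). Stiff accuracy gives $c_m=1$ and $R(z)=e_m^T(I-zA)^{-1}\mathbf 1$. Therefore
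$$\det(\boldsymbol\Delta(\zeta)-z)=\det(A)^{-1}\det(I-zA)\,(1-\zeta R(z)).$$
By Assumption 2.1, for $|\zeta|\le1$,
$$\text{the spectrum of }\boldsymbol\Delta(\zeta)\text{ lies in }\mathbb C_+,\text{ except for a simple eigenvalue }0\text{ when }\zeta=1.\tag{A.1}$$
For $|\xi|\le\xi_0$ with $\xi_0$ small, $\boldsymbol\Delta(e^{-\xi})$ thus has one simple eigenvalue $z_0(\xi)$ near zero. It satisfies $R(z_0(\xi))=e^\xi$, so that
$$z_0(\xi)=\xi+c_p\xi^{p+1}+O(\xi^{p+2}),\qquad c_p\ne0 .$$
The other eigenvalues stay in a compact subset of $\mathbb C_+$.

**Lemma A.1.** *Let $\Omega^-$ be a Lipschitz domain, $\operatorname{Re}s=\sigma\in(0,1]$ and $k\in(0,1]$. Put $N(s'):=\|\mathrm{DtN}(s')-\mathrm{DtN}(1/k)\|$. The following holds with constants independent of $\sigma$.*

*(i) If $|s|k\le\xi_0$, then $s_k:=z_0(sk)/k$ satisfies $\operatorname{Re}s_k\ge c\sigma$ and $|s_k-s|\sim|s|^{p+1}k^p$, and*
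$$\|\mathrm{DtN}_k(s)-\mathrm{DtN}(s_k)\|\lesssim(|s|k)^{q+1}\big(1/k+N(s_k)\big).$$

*(ii) For all $s$ on the line,*
$$\|\mathrm{DtN}_k(s)-\mathrm{DtN}(1/k)\|\lesssim1/k+\sup\{N(s'):\ \operatorname{Re}s'\ge c\sigma,\ |s'|\le1/k\}.$$

*Proof.* Let $\xi=sk$, $\mathbf v:=[e^{(c_i-1)\xi}]_{i=1}^m$ and $\mathcal D:=\mathrm{DtN}(\cdot)-\mathrm{DtN}(1/k)$. The vector $\mathbf v$ is bounded, and $e_m^T\mathbf v=1$. By Lemma 4.1, $N(z/k)\lesssim1/k$ for $z$ in any fixed compact subset of $\mathbb C_+$.

(i) By (A.1), $\operatorname{Re}z_0>0$. Hence
$$e^{\sigma k}=|R(z_0)|\le|R(i\operatorname{Im}z_0)|+C\operatorname{Re}z_0\le1+C\operatorname{Re}z_0,$$
which gives $\operatorname{Re}s_k\ge c\sigma$. The size of $s_k-s$ follows from the expansion of $z_0$.

Split off the spectral projection for $z_0$, and use Cauchy's formula on a fixed contour for the other eigenvalues. This gives
$$\|\mathcal D(\boldsymbol\Delta(e^{-\xi})/k)\|\lesssim1/k+N(s_k).\tag{A.2}$$
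The vector $\mathbf x:=e^{-\xi}(I-z_0A)^{-1}\mathbf 1$ is an eigenvector for $z_0$, with $e_m^T\mathbf x=1$. Stage order $q$ implies $A^j\mathbf 1=[c_i^j/j!]_{i=1}^m$ for $j\le q$, and hence $\mathbf v-\mathbf x=O(|\xi|^{q+1})$. The claim now follows from (A.2) and
$$\mathrm{DtN}_k(s)-\mathrm{DtN}(s_k)=e_m^T\,\mathcal D(\boldsymbol\Delta(e^{-\xi})/k)(\mathbf v-\mathbf x).$$

(ii) The operator to be estimated is $e_m^T\mathcal D(\boldsymbol\Delta(e^{-\xi})/k)\mathbf v$. If $|\xi-2\pi ij|\le\xi_0$ for an integer $j$, apply (A.2) to $s-2\pi ij/k$. Otherwise, by (A.1), the whole spectrum lies in a fixed compact subset of $\mathbb C_+$, and Cauchy's formula gives the bound $C/k$. ∎
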